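\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\newcommand{\bn}{\mathbf{N}}
\newcommand{\bz}{\mathbf{Z}}
\newcommand{\bq}{\mathbf{Q}}
\newcommand{\bc}{\mathbf{C}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\sgn}{\mathrm{sgn}}

\title{Monotonicity of the coefficients of Kac polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $Q$ be a finite quiver. Read from the top degree downwards, the coefficients of the Kac polynomial of an indivisible root $d$ are the even Betti numbers of a quiver variety. We prove, for every positive root $d$, divisible or not, that none of these coefficients decreases when a positive root $e$ with $(d,e)<0$ is added to $d$. It follows that they are increasing functions on the fundamental region. For a wild quiver, each of them reaches an explicit stable value as soon as all the coordinates of a vector in this region are large.
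\end{abstract}

\maketitle

\section{Introduction}

Fix a finite quiver $Q=(I,\Omega)$, in which loops and multiple arrows are allowed. We write $\alpha_i$, $i\in I$, for the standard basis of $\bz^I$, and put
$$
(d,e)=2\sum_{i\in I}d_ie_i-\sum_{(a:i\to j)\in\Omega}(d_ie_j+d_je_i),\qquad p(d)=1-\tfrac12(d,d),\qquad |d|=\sum_{i\in I} d_i .
$$
The Weyl group of $Q$ is generated by the reflections $s_i(d)=d-(d,\alpha_i)\alpha_i$ at the vertices without loops, and the conjugates of the corresponding $\alpha_i$ are the real roots. The \emph{fundamental region} $F$ consists of the non-zero $d\in\bn^I$ with connected support such that $(d,\alpha_i)\leq0$ for all $i$. The conjugates of its elements are the positive imaginary roots.

Kac \cite{kac} proved that the isomorphism classes of absolutely indecomposable representations of $Q$ over $\mathbf{F}_q$ of dimension vector $d$ are counted by a polynomial $A_d(q)$. It is non-zero exactly when $d$ is a positive root. In that case it is monic of degree $p(d)$ and depends only on the Weyl group orbit of $d$. We are interested in the reversed polynomial
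$$
B_d(z)=z^{p(d)}A_d(z^{-1})=\sum_{k\geq0}b_k(d)\,z^k .
$$
For indivisible $d$, Crawley-Boevey and Van den Bergh \cite{cbvdb} identified $b_k(d)$ with the $2k$-th Betti number of a smooth quiver variety, and all of Nakajima's varieties arise in this way. For divisible $d$ there is no such variety. Hausel, Letellier and Rodriguez-Villegas \cite{hlrv} realised $b_k(d)$ for every $d$ as the multiplicity of a sign character in the cohomology of a larger variety.

How do the numbers $b_k(d)$ change as $d$ grows? For Hilbert schemes of points on a surface, G\"ottsche's formula \cite{gottsche} shows that each Betti number increases with the number of points and is eventually constant. For a general quiver, the known formulas for $A_d$ involve a plethystic logarithm, and the cancellations in it hide any such behaviour. Hennecart \cite{hennecart} studied the limit of Kac polynomials when the number of arrows grows. Zveryk \cite{zveryk} proved stabilisation of their coefficients along strings $d+n\delta$, under hypotheses on the string.

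Inequalities between Kac polynomials of different roots have so far come from Lie theory. By the work of Bozec and Schiffmann \cite{bs} and of Davison, Hennecart and Schlegel Mejia \cite{dhs}, the $A_d$ are the graded root multiplicities of a generalised Kac--Moody algebra. Hence $A_{d+\alpha_i}-A_d$ has non-negative coefficients if $(d,\alpha_i)<0$ and $i$ carries no loop. Marquis \cite{marquis} proved inequalities of this kind for sums of imaginary roots of a Kac--Moody algebra. These results compare the coefficients of the same power of $q$. Since the degree $p(d)$ changes with $d$, they do not compare Betti numbers of the same degree.

In this note we answer the question for all quivers. For two power series, we write $P\leq P'$ if $P'-P$ has non-negative coefficients.

\begin{thm}\label{main}
Let $d$ be a positive root of $Q$.
\begin{enumerate}
\item If $e$ is a positive root with $(d,e)<0$, then $B_d\leq B_{d+e}$.
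\item If $d'\in F$ and $d_i\leq d'_i$ for all $i\in I$, then $B_d\leq B_{d'}$.
\item We have
$$
B_d(z)\leq(1-z)\prod_{k\geq1}(1-z^k)^{-|I|}.
$$
Suppose that $Q$ is connected and is neither Dynkin nor extended Dynkin. Then for every $N$ there is a constant $C$ such that the two sides agree modulo $z^{N+1}$ for all $d\in F$ with $\min_i d_i\geq C$.
\end{enumerate}
\end{thm}

The quiver with one vertex and one loop counts as extended Dynkin. No divisibility condition is imposed, and in (3) the vector $d$ may tend to infinity in any way, also along the walls of $F$.

The proof starts from a presentation of $B_d$ as the Hilbert series of a quotient of a ring of symmetric functions. This presentation combines \cite{hlrv} with the Kirwan surjectivity of McGerty and Nevins \cite{mn}, as in the work of Davison and Hennecart \cite{dh}. By specialising a generic value of the moment map to a wall, we show that certain residues carry the relations for $d+e$ to relations for $d$. From these residues we then build operators which preserve the degree and are invertible before any relation is imposed. For imaginary $e$ the operator is a trace. For real $e$ it is a power of a Chevalley generator of $\widehat{\mathfrak{sl}}_2$.

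\section{Proof of the main theorem}

We first recall the geometry behind $B_d$. Cohomology is taken with rational coefficients. Let $d\in\bn^I$ be non-zero and let $V=\bigoplus_i\bc^{d_i}$. Let $\overline Q$ be the double of $Q$, with arrows $a$ and $a^*$ for $a\in\Omega$. On the space of representations $y$ of $\overline Q$ in $V$, the group $G=\prod_i\mathrm{GL}_{d_i}(\bc)$ acts with moment map
$$
\mu(y)=\sum_{a\in\Omega}[y_a,y_{a^*}].
$$
Let $T\subset G$ be the diagonal torus and $W=\prod_i\mathfrak S_{d_i}$. An element $t=(t_{i,r})$ of $\mathrm{Lie}(T)$ is \emph{regular} if $t_{i,r}\neq t_{i,s}$ for $r\neq s$. It is \emph{generic} if, in addition, the sum of all its entries is $0$ and no non-empty proper subfamily of its entries has sum $0$.

For generic $t$, the group $T/\bc^*$ acts freely on $X_t=\mu^{-1}(t)$. The quotient $X_t/T$ is empty or smooth of dimension $2p(d)+2N_d$, where $N_d=\sum_i\binom{d_i}{2}$. We have the characteristic map
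$$
\kappa_t:\bq[x_{i,r}]=H^*_T(\mathrm{pt})\longrightarrow H^*_T(X_t)=H^*(X_t/T)[v],\qquad v=\frac1{|d|}\sum_{i,r}x_{i,r},
$$
which sends the differences of the $x_{i,r}$ into $H^2(X_t/T)$. We use the following three results.

\begin{itemize}
\item[(A)] The groups $H^*(X_t/T)$ form a constant local system on the set of generic $t$. Hence $W$ acts on each of them. See \cite{maffei}, \cite[\S2]{hlrv} and \cite[Lemma 2.2]{chen}.
\item[(B)] The sign-isotypic part satisfies $\sum_k\dim H^{2k}(X_t/T)^{\sgn}\,z^k=z^{N_d}B_d(z)$. This is the Poincar\'e dual form of \cite[Theorem 1.4]{hlrv}.
\item[(C)] The map $\kappa_t$ is surjective. Indeed, by \cite{cb}, $X_t/T$ is a quiver variety for a quiver with legs which has a vertex of dimension one, and its tautological bundles are sums of eigenline bundles of $t$. So \cite{mn} applies; see also \cite[Corollary 1.3]{dh} and the remarks after it.
\end{itemize}

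Let $\Lambda=\bq[\pi_{i,k}\mid i\in I,\,k\geq1]$, graded by $\deg\pi_{i,k}=k$. For $f\in\Lambda$, let $f(x)$ be the symmetric polynomial obtained by the substitution $\pi_{i,k}\mapsto\sum_rx_{i,r}^k$. Put $\Delta_d=\prod_i\prod_{r<s}(x_{i,r}-x_{i,s})$ and define the homogeneous ideal
$$
J_d=\{f\in\Lambda\mid\kappa_t(f(x)\Delta_d)=0\}.
$$
Let $\partial_d$ be the derivation of $\Lambda$ given by $\partial_d\pi_{i,k}=k\pi_{i,k-1}$, with the convention $\pi_{i,0}=d_i$. It corresponds to the simultaneous translation of the $x_{i,r}$. Put
$$
\Lambda_d=\ker\partial_d,\qquad R_d=\Lambda_d/(\Lambda_d\cap J_d),\qquad v_d=\frac1{|d|}\sum_i\pi_{i,1}.
$$
Since $\partial_d$ is locally nilpotent and $\partial_dv_d=1$, the ring $\Lambda$ is the polynomial ring $\Lambda_d[v_d]$. The next lemma is a form of \cite[Theorems 1.1 and 1.4]{dh}.

\begin{lem}\label{hilbert}
The ideal $J_d$ does not depend on the generic element $t$. The ring $\Lambda/J_d$ is the polynomial ring $R_d[v_d]$, and $R_d$ has Hilbert series $B_d(z)$. If $d_j\neq0$, then $\Lambda/(J_d,\pi_{j,1})\cong R_d$.
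\end{lem}

\begin{proof}
The classes $\kappa_t(P)$ are restrictions of classes on the total space of the family $(X_t)$, on which the normaliser of $T$ acts. By (A), the kernel of $\kappa_t$ is independent of $t$ and $\kappa_t$ is $W$-equivariant. Every alternating polynomial is the product of $\Delta_d$ and a symmetric polynomial. So by (C), the map $f\mapsto\kappa_t(f(x)\Delta_d)$ induces a bijection
$$
\Lambda/J_d\longrightarrow H^*(X_t/T)^{\sgn}[v].
$$
It sends $\Lambda_d$ into $H^*(X_t/T)$ and turns multiplication by $v_d$ into multiplication by $v$. Therefore $\Lambda/J_d=R_d[v_d]$, and $R_d$ is identified with $H^*(X_t/T)^{\sgn}$. Its Hilbert series is then given by (B). The last assertion holds because $\pi_{j,1}-d_jv_d\in\Lambda_d$.
\end{proof}

Now let $e$ be a positive root. We put
$$
c_i=-(e,\alpha_i),\qquad m=-(d,e)=\sum_ic_id_i,\qquad u_k=\sum_ic_i\pi_{i,k}.
$$
Let $f\mapsto f^e$ be the ring homomorphism $\Lambda\to\Lambda[h]$ defined by $\pi_{i,k}\mapsto\pi_{i,k}+e_ih^k$, and let
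$$
Y_{d,e}(f)=h^{-m}\exp\Big(\sum_{k\geq1}\frac{u_k}{k}h^{-k}\Big)\,f^e\ \in\ \Lambda(\!(h^{-1})\!).
$$
After the substitution $\pi_{i,k}\mapsto\sum_rx_{i,r}^k$, the factor in front of $f^e$ becomes the expansion at $h=\infty$ of $1/E(h)$, where
\begin{equation}\label{E}
E(h)=\prod_{i\in I}\prod_{r=1}^{d_i}(h-x_{i,r})^{c_i}.
\end{equation}
Such series are transposes of vertex operators in the vertex algebras of Joyce \cite{joyce}, which Dotsenko and Mozgovoy \cite{dm} applied to symmetric quivers. For $e=\alpha_i$, their coefficients are analogues of the Hecke operators of Nakajima \cite{nakajima} and Varagnolo \cite{varagnolo}. In the following lemma, $m$ may have either sign.

\begin{lem}\label{residue}
Suppose that $d$ and $e$ are not both equal to the same $\alpha_i$. If $f\in J_{d+e}$, then the coefficients of all the negative powers of $h$ in $Y_{d,e}(f)$ lie in $J_d$. In particular, if the image of $f^e$ in $(\Lambda/J_d)[h]$ has degree less than $m$ in $h$, then this image is $0$.
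\end{lem}

\begin{proof}
Write $V=V'\oplus V''$, with summands of dimension vectors $d$ and $e$, and correspondingly $T=T'\times T''$ and $x=(x',x'')$. Choose generic elements $t'$ and $t''$ for $d$ and $e$ such that $t=(t',t'')$ is regular. This is possible: if $|d|>1$, the entries of $t'$ are non-zero and it suffices to rescale $t'$; the case $|e|>1$ is the same; and if $|d|=|e|=1$, the two vertices are distinct. Note that $t$ is not generic.

For $(y',y'')\in X_{t'}\times X_{t''}$, consider the representations
$$
y=(y'\oplus y'')+\xi,\qquad \xi\in U:=\bigoplus_{(a:i\to j)\in\overline Q}\Hom(V'_i,V''_j).
$$
We have $\mu(y)=t+L(\xi)$, where $L:U\to\bigoplus_i\Hom(V_i',V_i'')$ is linear and depends on $(y',y'')$. For $\psi$ in the target of $L$, the equivariance of $\mu$ gives
$$
L(\psi y'-y''\psi)=\psi t'-t''\psi .
$$
As $t$ is regular, $L$ is surjective. So the kernels of $L$ form a $T$-equivariant vector bundle on $X_{t'}\times X_{t''}$. Let $Z\subset\mu^{-1}(t)$ be the complement of its zero section, and let $\varepsilon$ be its equivariant Euler class. Then
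\begin{equation}\label{euler}
\rho\,\varepsilon=\prod_{(a:i\to j)\in\overline Q}\ \prod_{r,s}(x''_{j,s}-x'_{i,r}),\qquad\text{where}\quad\rho=\prod_i\prod_{r,s}(x''_{i,s}-x'_{i,r}).
\end{equation}

We claim that $f(x)\Delta_{d+e}$ vanishes in $H^*_T(Z)$. An endomorphism of $y\in Z$ commutes with $\mu(y)=t$, so it is diagonal. Its eigenspaces in $V'$ are subrepresentations of $y'$, so $t'$ has trace $0$ on each of them. Since $t'$ is generic, the endomorphism is a scalar on $V'$. The same holds on $V''$, and the two scalars agree because $\xi\neq0$. The image of the differential of $\mu$ at $y$ is the annihilator of the endomorphisms of $y$. Hence $\mu$, viewed as a map to the matrices of total trace $0$, is a submersion along $Z$.

Let $K\subset T$ be the compact torus and let $Z_0\subset Z$ be a compact $K$-stable subset. Choose a diagonal matrix $\tau$ of trace $0$ such that $t+\eta\tau$ is generic for all small $\eta>0$. Using a $K$-invariant metric, lift the constant vector field $\tau$ to a $K$-invariant vector field near $Z_0$. For small $\eta>0$, its flow gives a $K$-equivariant map $Z_0\to X_{t+\eta\tau}$. By Lemma \ref{hilbert}, the class $f(x)\Delta_{d+e}$ vanishes on $X_{t+\eta\tau}$, so it vanishes in $H^*_K(Z_0)$. Every $K$-equivariant homology class of $Z$ comes from some $Z_0$, and $H_T^*(Z)=H_K^*(Z)$. This proves the claim.

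Since $\Delta_{d+e}=\pm\Delta_d\Delta_e\rho$, the Gysin sequence now gives
\begin{equation}\label{gysin}
f(x)\,\Delta_d\,\Delta_e\,\rho=\varepsilon g\qquad\text{for some}\quad g\in H^*_{T'}(X_{t'})[h]\otimes H^*(X_{t''}/T''),
\end{equation}
where $h$ is the mean of the $x''_{i,s}$. Grade this ring by the cohomological degree in the second factor, and indicate the components by subscripts. For a polynomial in $x'$ and $x''$, the component of degree $0$ is obtained by replacing every $x''_{i,s}$ with $h$. Thus $\rho_0$ is monic in $h$. By (\ref{euler}) so is $\varepsilon_0$, and $\rho_0/\varepsilon_0=1/E(h)$ in $H^*_{T'}(X_{t'})(\!(h^{-1})\!)$.

The class $\Delta_e$ lies in $H^{2N_e}(X_{t''}/T'')$, so the left side of (\ref{gysin}) has no component of degree less than $2N_e$. Multiplication by $\varepsilon_0$ is injective, so the same is true of $g$. Therefore
$$
f^e(x')\,\Delta_d\,\rho_0\otimes\Delta_e=\varepsilon_0\,g_{2N_e}.
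$$
As $e$ is a root, we have $B_e\neq0$, so $1\notin J_e$ and the class $\Delta_e$ is non-zero. Apply to the second factor a linear form taking the value $1$ on $\Delta_e$. We find that $\Delta_d\,f^e(x')/E(h)$ is a polynomial in $h$ with coefficients in $H^*_{T'}(X_{t'})$. This is the first assertion.

Under the hypothesis of the second assertion, $Y_{d,e}(f)$ involves only negative powers of $h$ modulo $J_d$. So it vanishes modulo $J_d$, and so does $f^e$, because the factor in front of it is invertible.
\end{proof}

We now construct the two invertible operators. Put $u_0=m$. For $f\in\Lambda$, write $f^e=\sum_kf_kh^k$ with $f_k\in\Lambda$, and define
$$
\Theta(f)=\sum_{k\geq0}f_k\,u_k .
$$
This is a linear endomorphism of $\Lambda$ which preserves the degree.

\begin{lem}\label{trace}
Suppose that $e\in F$ and $m>0$, and that $d$ and $e$ are not both equal to the same $\alpha_i$. Then $\Theta$ induces a surjection of graded vector spaces $R_{d+e}\to R_d$.
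\end{lem}

\begin{proof}
Since $e\in F$, all the $c_i$ are non-negative. So (\ref{E}) is a polynomial in $h$ with symmetric coefficients, and it defines an element of $(\Lambda/J_d)[h]$. Its logarithmic derivative is
$$
E'(h)/E(h)=\sum_{k\geq0}u_kh^{-k-1}.
$$
Let $f\in J_{d+e}$. By Lemma \ref{residue}, $f^e/E$ is a polynomial over $\Lambda/J_d$, and hence so is $f^eE'/E$. The coefficient of $h^{-1}$ in the latter is the class of $\Theta(f)$. This proves that $\Theta(J_{d+e})\subset J_d$.

Next, we show that $\Theta$ is bijective. Filter $\Lambda$ by the number of factors $\pi_{i,k}$ in a monomial. Let $f$ be a monomial with $\ell$ factors. Consider a term of $f^e$ in which $j\geq1$ of these factors have been replaced by powers of $h$. Its contribution to $\Theta(f)$ has $\ell-j+1$ factors. Thus $\Theta$ preserves the filtration, and it acts on the associated graded space as $m+D$, where $D$ is the derivation with $D\pi_{i,k}=e_iu_k$.

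For fixed $k$, the restriction of $D$ to the span of the $\pi_{i,k}$ has rank at most $1$ and trace $\sum_ie_ic_i=-(e,e)\geq0$. So all the eigenvalues of $D$ on $\Lambda$ are non-negative. Since $m>0$ and the homogeneous components of $\Lambda$ are finite dimensional, $\Theta$ is bijective.

Finally, we have $(\partial_{d+e}f)^e=(\partial_d+\partial/\partial h)f^e$ and $\partial_du_k=ku_{k-1}$ for $k\geq1$. It follows that $\Theta\partial_{d+e}=\partial_d\Theta$. Hence $\Theta$ maps $\Lambda_{d+e}$ bijectively onto $\Lambda_d$, and the lemma follows.
\end{proof}

For real roots we need a different operator. Consider the polynomial ring $\bq[u]=\bq[u_1,u_2,\dots]$ with $\deg u_k=k$. For $n\in\bz$ and $f\in\bq[u]$, let $\Phi_n(f)$ be the coefficient of $h^{-2}$ in
$$
h^{-n}\exp\Big(\sum_{k\geq1}\frac{u_k}{k}h^{-k}\Big)\,f(u_1-2h,\,u_2-2h^2,\dots).
$$

\begin{lem}[Frenkel--Kac]\label{fk}
For $m\geq1$, the product of $m-1$ operators
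$$
\Phi=\Phi_m\Phi_{m-2}\cdots\Phi_{4-m}
$$
is a bijection of $\bq[u]$ which preserves the degree.
\end{lem}

\begin{proof}
The operator $\Phi_n$ has degree $2-n$, so $\Phi$ has degree $0$. By \cite{fk} (see also \cite[\S14.8]{kacbook}), the space $\bigoplus_{n\in\bz}\bq[u]\,\mathbf e^n$ is an integrable representation of $\widehat{\mathfrak{sl}}_2$ of level one. In it, the coroot of $\mathfrak{sl}_2$ acts on $\bq[u]\,\mathbf e^n$ by $n$, and the modes $X_j$ of the positive root vector of $\mathfrak{sl}_2$ are given, up to sign, by
$$
\sum_{j\in\bz}X_j(f\mathbf e^n)\,w^{-j-1}=w^n\exp\Big(\sum_{k\geq1}\frac{u_k}{k}w^k\Big)\,f(u_k-2w^{-k})\,\mathbf e^{n+2}.
$$
Taking $w=h^{-1}$, we get $X_{-1}(f\mathbf e^{n-2})=\pm\Phi_n(f)\,\mathbf e^n$. Now $X_{-1}$ is the lowering Chevalley generator at the affine node, and the coroot of this node acts on $\bq[u]\,\mathbf e^n$ by $1-n$. By integrability, $X_{-1}^{m-1}$ maps the eigenspace of this coroot with eigenvalue $m-1$ bijectively onto the eigenspace with eigenvalue $1-m$. These eigenspaces are $\bq[u]\,\mathbf e^{2-m}$ and $\bq[u]\,\mathbf e^m$.
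\end{proof}

\begin{proof}[Proof of the first part of Theorem \ref{main}]
If $d$ is real, then $B_d=1$. In this case $d+e$ is a root, since root strings in the direction of a real root are unbroken, and the inequality holds.

Suppose that $d$ is imaginary. All its conjugates are positive, so we may apply any element of the Weyl group to the pair $(d,e)$. Hence we may assume that $e\in F$, or that $e=\alpha_i$ for a vertex $i$ without loops.

Let $e\in F$. If $d=e=\alpha_i$, then $B_d=1$ and $2\alpha_i\in F$, so there is nothing to prove. Otherwise the result follows from Lemmas \ref{hilbert} and \ref{trace}.

Let $e=\alpha_i$, where $i$ carries no loop. Then $c_i=-2$, so $\Lambda=\Lambda'\otimes\bq[u]$, where $\Lambda'$ is generated by the $\pi_{j,k}$ with $j\neq i$. The map $f\mapsto f^e$ is $\Lambda'$-linear and sends $u_k$ to $u_k-2h^k$. For $l\geq0$ we have $-(d+l\alpha_i,\alpha_i)=m-2l$. Extend the operators $\Phi_n$ to $\Lambda$ by $\Lambda'$-linearity. Then Lemma \ref{residue} gives
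$$
\Phi_{m-2l}(J_{d+(l+1)\alpha_i})\subset J_{d+l\alpha_i}.
$$
Therefore $\Phi(J_{d+(m-1)\alpha_i})\subset J_d$. Since $d$ is imaginary, there is a vertex $j\neq i$ with $d_j\neq0$, and $\Phi$ commutes with multiplication by $\pi_{j,1}$. By Lemma \ref{fk}, $\Phi$ induces a graded surjection
$$
\Lambda/(J_{d+(m-1)\alpha_i},\pi_{j,1})\longrightarrow\Lambda/(J_d,\pi_{j,1}).
$$
By Lemma \ref{hilbert}, $B_d\leq B_{d+(m-1)\alpha_i}$. The latter polynomial equals $B_{d+\alpha_i}$, because $s_i(d+(m-1)\alpha_i)=d+\alpha_i$.
\end{proof}

\begin{proof}[Proof of the second part of Theorem \ref{main}]
We may replace $Q$ by the support of $d'$, which is connected. Among the roots $e$ with $d\leq e\leq d'$ coordinatewise and $B_d\leq B_e$, choose a maximal one. Suppose that $\gamma=d'-e$ is non-zero. By the first part and the maximality of $e$, we have $(e,\alpha_i)\geq0$ for $i$ in the support of $\gamma$. As $d'\in F$, it follows that $(\gamma,\alpha_i)\leq0$ for these $i$. This inequality also holds for all other $i$, since there $\gamma_i=0$.

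Thus $(e,\gamma)$ is both non-negative and non-positive. So $(e,\alpha_i)=0$ on the support of $\gamma$, and $(\gamma,\alpha_i)=0$ on the support of $e$. A vertex outside the support of $\gamma$ lies in the support of $e$, so it is not adjacent to the support of $\gamma$. Since $Q$ is connected, $\gamma$ has full support. Hence the non-zero vector $e\in\bn^I$ lies in the radical of the bilinear form, and $Q$ is extended Dynkin. Then $e$ and $d'$ are multiples of the minimal imaginary root, and $A_e(q)=A_{d'}(q)=q+|I|-1$. So $B_d\leq B_{d'}$ in all cases.
\end{proof}

\begin{proof}[Proof of the third part of Theorem \ref{main}]
The right side of the inequality is the Hilbert series of $\Lambda_d$, so the inequality follows from Lemma \ref{hilbert}. In view of the second part, it remains to find one $d\in F$ such that $J_d$ is zero in degrees at most $N$. We may assume $N\geq1$.

By the hypothesis on $Q$ and \cite[Theorem 4.3]{kacbook}, the open cone of vectors $e$ with $e_i>0$ and $(e,\alpha_i)<0$ for all $i$ is non-empty. Choose in it linearly independent integral vectors $e^1,\dots,e^{|I|}$. Put
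$$
d^0=(N+1)e^1,\qquad d=d^0+N\sum_{a}e^a .
$$
Both vectors lie in $F$. For every $d''\geq d^0$ and every $a$, we have $-(d'',e^a)\geq|d''|>N$. So if $f\in J_{d''+e^a}$ has degree at most $N$, Lemma \ref{residue} shows that all the coefficients of $f^{e^a}$ lie in $J_{d''}$.

Let $f\in J_d$ have degree at most $N$, and apply this observation $N$ times for each $a$. We find that the polynomial obtained from $f$ by the substitution
$$
\pi_{i,k}\longmapsto\pi_{i,k}+\sigma_{i,k},\qquad\sigma_{i,k}=\sum_ae^a_i\sum_{s=1}^Nh_{a,s}^k,
$$
has all its coefficients with respect to the variables $h_{a,s}$ in $J_{d^0}$. This is a proper homogeneous ideal, since $d^0$ is a root. Setting all the $\pi_{i,k}$ equal to $0$, we get $f(\sigma_{i,k})=0$. But $f$ involves only the variables with $k\leq N$, and the corresponding $\sigma_{i,k}$ are algebraically independent. So $f=0$.
\end{proof}

When adding $e$ enlarges the support, Lemma \ref{residue} gives a stronger inequality.

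\begin{thm}\label{variant}
Let $d$ and $e$ be positive roots with $m=-(d,e)>0$, and suppose that $d_i=0<e_i$ for some vertex $i$. Then
$$
(1+z+\cdots+z^{m-1})\,B_d(z)\leq B_{d+e}(z).
$$
\end{thm}

\begin{proof}
Consider the homomorphism $\varphi:\Lambda\to(\Lambda/J_d)[h]$ induced by $f\mapsto f^e$. It sends $\pi_{i,1}$ to $e_ih$, so it is surjective. It intertwines $\partial_{d+e}$ with the derivation $\partial/\partial v_d+\partial/\partial h$ of $R_d[v_d,h]$, whose kernel is $R_d[h-v_d]$. The source and the target are polynomial rings over the two kernels, in the variables $v_{d+e}$ and $\varphi(v_{d+e})$ respectively. Hence $\varphi$ maps $\Lambda_{d+e}$ onto $R_d[h-v_d]$.

Lift a homogeneous basis of $\bigoplus_{l=0}^{m-1}R_d\,(h-v_d)^l$ to homogeneous elements of $\Lambda_{d+e}$. By the second assertion of Lemma \ref{residue}, these lifts are linearly independent modulo $J_{d+e}$. We conclude by Lemma \ref{hilbert}.
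\end{proof}

Equality holds in Theorem \ref{variant} for the two simple roots of the Kronecker quiver with $m$ arrows. The hypothesis on the supports cannot be dropped. For the Kronecker quiver with three arrows, take $d=(1,2)$ and $e=(1,0)$. Then $m=4$ and $b_1(d)=1$, whereas $b_1(d+e)\leq1$ by the third part of Theorem \ref{main}.

\end{document}
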